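\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Multiplicative bijections of germs]
      {Multiplicative bijections between algebras of germs of differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58A05; Secondary 26E10, 46E25, 58K40}

\begin{abstract}
We prove that every multiplicative bijection between algebras of germs
of differentiable functions at a point is the composition with a unique
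germ of diffeomorphism. In particular, every automorphism of the ring
of smooth germs at the origin of $\RR^{n}$ is a change of coordinates.
The result holds on closed locally connected subsets of Euclidean
spaces, and also for germs at infinity on connected manifolds.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

The passage between differential geometry and commutative algebra rests
on the fact that isomorphisms of function algebras come from maps of the
underlying spaces. For globally defined functions this is well
understood. An isomorphism $C^{r}(N)\ra C^{r}(M)$ is induced by a
diffeomorphism, for arbitrary Hausdorff manifolds \cite{Grabowski,Mrcun}.
Mr\v{c}un and \v{S}emrl \cite{MS} showed that, in positive dimension and
for $1\leq r<\infty$, the same is true of any multiplicative bijection.
They conjectured this for $r=\infty$, and the conjecture was confirmed by
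F.~and J.~Cabello S\'anchez \cite{CC}; see also \cite{AFM}. For continuous
functions a variable exponent may appear, as Milgram \cite{Milgram} found.

These proofs recover the points of the space from the algebra and then
evaluate functions at them. The local problem, which is the one met in
singularity theory, is of a different kind. The algebra of germs at the
origin has only one maximal ideal, and a germ has no value at any other
point. Taylor's formula determines a homomorphism of algebras of smooth
germs from the images of the coordinates only up to flat germs.
Malgrange \cite{Malgrange} asked whether every such homomorphism is
nevertheless a composition operator, and the answer is negative
\cite{Reichard,Shiota,vdPut}: in one variable the Taylor map has a
homomorphic section, which yields an endomorphism that kills all flat
germs and preserves all Taylor series. Accordingly, in the theory of
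finite determinacy one distinguishes the automorphisms of the local ring
from the changes of coordinates \cite{BK}. To our knowledge it has not
been decided whether these two groups coincide for smooth germs, even for
$\RR$-algebra automorphisms in one variable.

We show that they do coincide, and that neither the scalars nor the
addition are needed for this. Let $X\subset\RR^{m}$ be a closed set which
contains $0$, and put $\dot X=X\setminus\{0\}$. A real function on a subset
of $\RR^{m}$ is of class $C^{r}$ if it is locally the restriction of a
$C^{r}$-function on an open set. Denote by $\calE^{r}(X)$ and
$\dot\calE^{r}(X)$ the algebras of germs at $0$ of $C^{r}$-functions on
$X$ and on $\dot X$, respectively.

\begin{theorem} \label{theorem1}
Let $X\subset\RR^{m}$ and $Y\subset\RR^{n}$ be closed, locally connected
sets which contain the origin as a non-isolated point, and let
$0\leq r\leq\infty$. Let $(R_{X},R_{Y})$ be either
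$(\calE^{r}(X),\calE^{r}(Y))$ or $(\dot\calE^{r}(X),\dot\calE^{r}(Y))$,
and let $\calB\colon R_{Y}\ra R_{X}$ be a multiplicative bijection.
Then there are a unique germ of homeomorphism $\phi\colon(X,0)\ra(Y,0)$
and a unique positive unit $p\in R_{X}$ such that
\[ \calB(g)=\sign(g\circ\phi)\,|g\circ\phi|^{p},\qquad g\in R_{Y}. \]
The components of $\phi$ belong to $R_{X}$, and those of $\phi^{-1}$ to
$R_{Y}$. If $r\geq1$, or if $\calB$ is additive, then $p=1$, so that
$\calB(g)=g\circ\phi$.
\end{theorem}

The theorem applies to any closed subanalytic germ of positive dimension,
with no restriction on its singularities. For $r=0$ it recovers the
topological type of a germ from its continuous functions. For $r\geq 1$
it recovers the embedded differentiable type.

\begin{corollary} \label{corollary2}
Let $X,Y\subset\RR^{n}$ be as in Theorem \ref{theorem1} and
$1\leq r\leq\infty$. Any multiplicative bijection
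$\calE^{r}(Y)\ra\calE^{r}(X)$ is the composition with a germ of
$C^{r}$-diffeomorphism of $(\RR^{n},0)$ which maps $X$ onto $Y$.
In particular, all automorphisms of $\calE^{r}(\RR^{n})$, as a semigroup,
as a ring or as an $\RR$-algebra, are changes of coordinates.
\end{corollary}

\begin{corollary} \label{corollary3}
Let $M$ and $N$ be connected, non-compact, second-countable Hausdorff
$C^{r}$-manifolds, $1\leq r\leq\infty$. Any multiplicative bijection
\[ C^{r}(N)/C^{r}_{c}(N)\ra C^{r}(M)/C^{r}_{c}(M) \]
is the composition with a $C^{r}$-diffeomorphism $\phi$ between the
complements of compact sets, such that $\phi(x)\ra\infty$ as $x\ra\infty$.
\end{corollary}

The global theorems of \cite{MS,CC} for manifolds follow at once. Indeed,
by \cite[Lemmas 2 and 3]{MS}, which hold for every $r$, a multiplicative
bijection $\calB\colon C^{r}(N)\ra C^{r}(M)$ induces multiplicative
bijections of the stalks over a homeomorphism $\phi$. For $r\geq1$ these
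preserve the value at the base point by Theorem \ref{theorem1}, so
$\calB(g)(x)=g(\phi(x))$.

Several nearby statements are false. The ring $\RR[[x]]$ has automorphisms
which move the constants, such as $\exp(x\delta)$, where $\delta$ is a
non-zero derivation of $\RR$ acting on the coefficients. If $M$ is a
disjoint union of countably infinitely many circles, then
$C^{r}(M)/C^{r}_{c}(M)$ is a reduced power of $C^{r}(S^{1})$, hence
$\aleph_{1}$-saturated \cite{JO}. Under the continuum hypothesis it
therefore has $2^{\aleph_{1}}$ ring automorphisms, too many to come from
diffeomorphisms. Under the same hypothesis, the quotient
$C_{b}(M)/C_{0}(M)$ has automorphisms which are not induced by
homeomorphisms even for $M=\RR^{n}$ \cite{Vignati}. Our results use no
additional axioms of set theory.

The idea of the proof is to find arithmetic inside the semigroup of germs.
We show that $\calB$ preserves the contact between open sets, and deduce
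that it respects powers whose exponents are integer-valued functions. This
recovers the order, the addition and the integer part. Local connectedness
then forces the real constants to be fixed. Finally, the graph of an
arbitrary germ can be encoded in the digits of one constant, and is
therefore preserved. The use of limit values to detect integers is known
from the model theory of rings of continuous functions \cite{Cherlin,DT}.
The logarithmic conjugate of $\calB$ and the final argument for $p=1$ are
adapted from \cite{MS}, and the use of high powers to obtain monotonicity
is in the spirit of \cite{CC}.

The argument works with functions rather than jets. It gives no
information on quotients of $\calE^{r}(\RR^{n})$ which contain nilpotents.

\section{Proof of the main theorem} \label{section2}

Let $X$, $Y$, $R_{X}$, $R_{Y}$ and $\calB$ be as in Theorem \ref{theorem1}.
After passing to the components of the origin, we may assume that $X$ and
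$Y$ are connected, and so have no isolated points. The assumptions are
symmetric, so every definition and lemma also applies with $X$ and $Y$
interchanged. Closures and boundaries of subsets of $\dot Y$ are taken in
$\dot Y$. An assertion holds \emph{near $0$} if it holds in a neighbourhood
of the origin, which may depend on the objects involved.

We write $K(y,\epsilon)$ for an open ball, and $\|F\|_{k}$ for the largest
supremum norm of the derivatives of $F$ of order at most $\min(k,r)$.
A series $\sum F_{k}$ of compactly supported $C^{r}$-functions has a sum of
class $C^{r}$ if $\|F_{k}\|_{k}\leq2^{-k}$ for large $k$. The same holds if
the supports are disjoint and $\|F_{k}\|_{i}\ra0$ for each $i$. Summing
small multiples of bump functions, we obtain the following familiar fact.
\begin{enumerate}
\item[(W)] If $q$ is a $C^{r}$-function on an open set $G\subset Y$, there
is a $C^{r}$-function $\theta$ on $Y$, positive on $G$ and zero elsewhere,
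such that $\theta q$, extended by zero, is of class $C^{r}$ on $Y$.
\end{enumerate}

It is convenient to work in a larger algebra. Let $Q_{Y}$ consist of the
$C^{r}$-functions defined on dense open subsets of $\dot Y$, where two of
them are identified if they agree on a dense open set near $0$. We have
$R_{Y}\subset Q_{Y}$. The relations $q\geq0$ and $q>0$ in $Q_{Y}$ are also
understood to hold on a dense open set near $0$.

An open set $U\subset\dot Y$ defines an idempotent $e_{U}\in Q_{Y}$, equal
to $1$ on $U$ and to $0$ on $U^{c}=\dot Y\setminus\ol U$, and every
idempotent has this form. A \emph{region} is an open subset of $\dot Y$,
considered up to equality of these idempotents. Thus a region is determined
by its closure near $0$, and it is non-zero if and only if it accumulates at
$0$. The regions form a Boolean algebra. We say that $q_{1}=q_{2}$
\emph{on $U$} if $e_{U}q_{1}=e_{U}q_{2}$. If $q_{1}$ and $q_{2}$ have
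representatives which are continuous on an open set $G$, this implies
pointwise equality on $G\cap\ol U$ near $0$. An element of $Q_{Y}$ is
invertible if and only if it does not vanish on any non-zero region.

\begin{lemma} \label{lemma4}
The map $\calB$ extends to a multiplicative bijection $Q_{Y}\ra Q_{X}$,
with the following properties.
\begin{enumerate}
\item[(i)] The formula $\calB(e_{U})=e_{U'}$ defines an isomorphism
$U\mapsto U'$ of the Boolean algebras of regions. We have $q_{1}=q_{2}$ on
$U$ if and only if $\calB(q_{1})=\calB(q_{2})$ on $U'$.
\item[(ii)] $\calB(-1)=-1$.
\item[(iii)] The map $\calA(q)=\ln\calB(\exp q)$ is an additive bijection
$Q_{Y}\ra Q_{X}$, with $\calA(R_{Y})=R_{X}$ and
$\calA(e_{U}q)=e_{U'}\calA(q)$. The element $p=\calA(1)\in R_{X}$ is
invertible in $Q_{X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W), an element of $R_{Y}$ is invertible in $Q_{Y}$ exactly when it is
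not a zero divisor, and every element of $Q_{Y}$ is a fraction $u/v$ with
$u,v\in R_{Y}$ and $v$ not a zero divisor. Since $\calB(0)=0$, the formula
$\calB(u/v)=\calB(u)/\calB(v)$ defines the required extension. The order of
idempotents is defined by multiplication, which gives (i). The element
$\calB(-1)$ has square $1$ and is not equal to $1$ on any non-zero region,
which gives (ii).

The set $\exp(Q_{Y})$ consists of the squares of the units of $Q_{Y}$, and
$\exp(R_{Y})$ consists of the squares of the units of $R_{Y}$. Hence $\calA$
is an additive bijection with $\calA(R_{Y})=R_{X}$. The element
$\exp(e_{U}q)$ equals $\exp q$ on $U$ and $1$ on $U^{c}$, so (i) gives
$\calA(e_{U}q)=e_{U'}\calA(q)$. If $p=0$ on $U'$, it follows that
$\calA(e_{U})=0$, and so $U$ is zero.
\end{proof}

From now on, a prime always refers to this correspondence of regions. We say
that two regions $U$ and $V$ \emph{touch} if $\ol U\cap\ol V$ accumulates at
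$0$. Otherwise they are \emph{apart}. The difficulty in the next lemma is
that two regions can be apart while the distance between them tends to zero
arbitrarily fast.

\begin{lemma} \label{lemma5}
The regions $U$ and $V$ touch if and only if $U'$ and $V'$ touch.
\end{lemma}

\begin{proof}
Let $J(U,V)$ be the set of all $g\in R_{Y}$ for which there is $h\in R_{Y}$
with $h=g$ on $U$ and $h=0$ on $V$. Let $J_{\infty}(U,V)$ be the set of all
$g\in R_{Y}$ such that, for every $t\in\NN$, there are $h,w\in R_{Y}$ with
$g=h^{t}w$ on $U$ and $h=0$ on $V$. By Lemma \ref{lemma4} (i), the map
$\calB$ carries these sets onto $J(U',V')$ and $J_{\infty}(U',V')$.

If $R_{Y}=\dot\calE^{r}(Y)$, then $U$ and $V$ are apart if and only if
$1\in J(U,V)$. If $R_{Y}=\calE^{0}(Y)$, they are apart if and only if
$J(U,V)$ contains all non-units. In both cases this follows from the
existence of a cutoff function on $\RR^{n}\setminus\{0\}$, and conversely
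from continuity, applied to $g=1$ and to $g=|y|$ respectively. It remains to
treat $R_{Y}=\calE^{r}(Y)$ with $r\geq1$. Suppose that $U$ and $V$ are apart,
while $U'$ and $V'$ touch.

\emph{Step 1: a configuration in $X$.}
Choose $x_{k}\in\ol{U'}\cap\ol{V'}$ with $|x_{k+1}|<|x_{k}|/4$, and put
$\rho_{k,1}=|x_{k}|/4$. For $j=1,2,\ldots$ choose successively:
\begin{itemize}
\item a smooth function $\beta_{k,j}$ with support in $K(x_{k},\rho_{k,j})$
which equals $1$ on $K(x_{k},\rho_{k,j}/2)$;
\item a number $0<c_{k,j}<1$ with
$c_{k,j}^{1/k}\|\beta_{k,j}\|_{k}\leq2^{-k}$;
\item a non-empty open set $W_{k,j}$, contained in $U'$ for even $j$ and in
$V'$ for odd $j$, which lies in $K(x_{k},\min(\rho_{k,j}/2,c_{k,j}/k))$ and
has positive distance from $x_{k}$. Call this distance $\rho_{k,j+1}$.
\end{itemize}
Replace $U'$ and $V'$ by the unions of the sets $W_{k,j}$ with even and odd
$j$, respectively, and replace $U$ and $V$ by the corresponding subregions.
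These are still non-zero and apart, and we still have
$x_{k}\in\ol{U'}\cap\ol{V'}$.

Call a region \emph{thin} if it is a union of non-empty open subsets of the
sets $W_{k,i_{k}}$, where $k$ runs through an infinite set and there is one
index $i_{k}$ for each $k$. Every non-zero subregion of $U'$ or $V'$ contains
a thin region, and non-zero subregions of thin regions are thin. We claim
that, for thin regions $U_{*}'\subset U'$ and $V_{*}'\subset V'$, the
inclusions
\begin{equation} \label{equation1}
J_{\infty}(U_{*}',V_{*}')\subset J(U_{*}',V'),\qquad
J_{\infty}(V_{*}',U_{*}')\subset J(V_{*}',U')
\end{equation}
cannot both hold.

Let $i_{k}$ and $j_{k}$ be the indices belonging to $U_{*}'$ and $V_{*}'$.
They have different parity. After interchanging the two regions if necessary,
we find an infinite set $I$ such that, for $k\in I$, the index $i_{k}$ is
defined, while $j_{k}$ is either undefined or smaller than $i_{k}$. For each
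$t\in\NN$ the function
\[ h_{t}=\sum_{k\in I}c_{k,i_{k}}^{1/t}\,\beta_{k,i_{k}} \]
is of class $C^{r}$, vanishes on $V_{*}'$, and satisfies $h_{t}^{t}=h_{1}$ on
$U_{*}'$. Hence $h_{1}\in J_{\infty}(U_{*}',V_{*}')$. Suppose that
$h\in R_{X}$ equals $h_{1}$ on $U_{*}'$ and $0$ on $V'$. For large $k\in I$ we
then have $h(x_{k})=0$, whereas $h$ takes the value $c_{k,i_{k}}$ within
distance $c_{k,i_{k}}/k$ of $x_{k}$. This is impossible, since $h$ is
Lipschitz near $0$. The claim is proved.

\emph{Step 2: nearest points in $Y$.}
Represent $U$ and $V$ by sets with disjoint closures in $\dot Y$. There are
sequences $u_{l}\in U$ and $v_{l}\in V$ tending to $0$ such that
\begin{equation} \label{equation2}
\dist(u_{l},V)\geq a_{l}/5,\qquad \dist(v_{l},U)\geq b_{l}/5,
\end{equation}
where $a_{l}=\min(|u_{l}-v_{l}|,|u_{l}|)$ and
$b_{l}=\min(|u_{l}-v_{l}|,|v_{l}|)$.

Indeed, suppose first that $|u-v|\geq|u|/4$ for all $v\in V$ and all $u\in U$
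near $0$. After shrinking the representative $U$, this holds for all $u$ and
$v$. Then also $|u-v|\geq|v|/5$, and any two sequences will do. Otherwise
there are pairs $(u,v)\in U\times V$ arbitrarily close to $0$ with
$|u-v|<|u|/4$. Starting from such a pair, we repeatedly replace one of the two
points so as to reduce their distance by more than a half, as long as this is
possible. All the points obtained lie in the closed ball of radius $|u|/2$
around the initial point $u$. In this ball $U$ and $V$ have positive distance,
so the process stops, and the last pair satisfies \eqref{equation2}.

Passing to a subsequence, we may assume that
$\max(|u_{l+1}|,|v_{l+1}|)<\min(|u_{l}|,|v_{l}|)/4$ and that
$a_{l},b_{l}\leq1$. Put
\[ U_{l}=U\cap K(u_{l},a_{l}/20),\qquad V_{l}=V\cap K(v_{l},b_{l}/20). \]
Choose a subregion of $\bigcup U_{l}$ with a thin image. In the union of those
$V_{l}$ for which this subregion meets $U_{l}$, choose a subregion $V_{*}$
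with a thin image. From the first subregion discard the parts with indices not
met by $V_{*}$, and call the result $U_{*}$. Now $U_{*}'$ and $V_{*}'$ are
thin, and $U_{*}$ and $V_{*}$ meet $U_{l}$ and $V_{l}$, respectively, for the
same infinite set $\Lambda$ of indices.

\emph{Step 3: gluing.}
We show that $J_{\infty}(U_{*},V_{*})\subset J(U_{*},V)$. Let
$g=h_{t}^{t}w_{t}$ on $U_{*}$ and $h_{t}=0$ on $V_{*}$, for $t\in\NN$, and
extend $h_{t}$ and $w_{t}$ to $C^{r}$-functions near $0$ in $\RR^{n}$. For
large $l\in\Lambda$, the function $h_{t}$ vanishes at the origin and at a point
of $V_{l}$. One of these two points lies within distance $2a_{l}$ of $u_{l}$.
Hence $h_{t}=O(a_{l})$ on $K(u_{l},a_{l}/5)$.

Fix a smooth function $\chi$ with support in $K(0,1/5)$ which equals $1$ on
$K(0,1/20)$, and put $\chi_{l}(y)=\chi((y-u_{l})/a_{l})$. By the Leibniz rule
there are $C_{t}$ and $l_{t}$ such that
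\[ \|\chi_{l}h_{t}^{t}w_{t}\|_{i}\leq C_{t}\,a_{l}^{\,t-i},
   \qquad i\leq t,\quad l\in\Lambda,\quad l\geq l_{t}. \]
We take $l_{t}$ so large that also $g=h_{t}^{t}w_{t}$ at all points of
$U_{*}\cap U_{l}$ for $l\geq l_{t}$. Let $t(l)\ra\infty$ so slowly that
$l\geq l_{t(l)}$ and $C_{t(l)}a_{l}\leq1$ for large $l$. The functions
$\chi_{l}h_{t(l)}^{t(l)}w_{t(l)}$ have disjoint supports and tend to zero in
each norm $\|\cdot\|_{i}$. Their sum over large $l\in\Lambda$ is therefore of
class $C^{r}$. It equals $g$ on $U_{*}$, and it vanishes on $V$ by
\eqref{equation2}. Thus $g\in J(U_{*},V)$.

In the same way $J_{\infty}(V_{*},U_{*})\subset J(V_{*},U)$. Applying $\calB$,
we obtain both inclusions \eqref{equation1}, a contradiction. The converse
implication follows by symmetry.
\end{proof}

An element of $Q_{Y}$ will be called an \emph{integer} if it is represented by
a locally constant function with values in $\ZZ$. Such a function need not be
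bounded near $0$. Every $q\in Q_{Y}$ has an integer part $\lfloor q\rfloor$,
the unique integer with $\lfloor q\rfloor\leq q<\lfloor q\rfloor+1$.

Additivity tells us how $\calA$ acts on multiples by constant integers. The
main step of the proof is to extend this to all integers. For that we store a
finite arithmetic progression as the set of limit values of a single function,
and carry out an induction on the other side.

\begin{lemma} \label{lemma6}
If $\nu\in Q_{Y}$ is an integer, then $\nu^{*}=\calA(\nu)/p$ is an integer, and
\[ \calA(\nu q)=\nu^{*}\calA(q),\qquad q\in Q_{Y}. \]
If $\nu\geq0$, then $\nu^{*}\geq0$.
\end{lemma}

\begin{proof}
By additivity we may assume that $\nu\geq0$. Put $F=(F_{1},F_{2})=(1,q)$, and
let $\calA$ act on pairs componentwise. Represent $\calA(F)$ and
$\calA(\nu F)$ on a common dense open set on which $p\neq0$. The points $x$ of
this set with
\[ \calA(\nu F)(x)\notin\{\,t\,\calA(F)(x)\mid t=0,1,2,\ldots\} \]
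form an open set $\Omega'$. We have to show that $\Omega'$ is the zero region.
Suppose that it is not.

\emph{Step 1: continuous representatives.}
Choose balls $K_{k}$ with disjoint closures, centred at points of $\Omega$ and
tending to $0$, such that $Y\cap K_{k}\subset\Omega$, the function $\nu$ has a
constant value $\nu_{k}$ on $Y\cap K_{k}$, and $q$ extends to a
$C^{r}$-function on $K_{k}$. Let $E_{k}$ be the interior, in $Y$, of the
intersection of $Y$ with the concentric closed ball of half the radius. Put
$E=\bigcup E_{k}$. By an \emph{index} we mean a sequence $j=(j_{k})$ in $\ZZ$
with $0\leq j_{k}\leq\nu_{k}$. We identify it with the integer which equals
$j_{k}$ on $E_{k}$ and $0$ on $E^{c}$.

Let $\chi_{k}$ be a smooth function with support in $K_{k}$ which equals $1$ on
$E_{k}$. Choose $\epsilon_{k}>0$ so that
$\|\epsilon_{k}\chi_{k}\exp(\pm iF_{a})\|_{k}\leq2^{-k}$ for $a=1,2$ and
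$0\leq i\leq\nu_{k}$, and put $\theta=\sum\epsilon_{k}\chi_{k}\in R_{Y}$. For
every index $j$, the elements $\theta\exp(\pm jF_{a})$ agree on $E$ with
elements of $R_{Y}$. Hence $\calB(\theta)\exp(\pm\calA(jF_{a}))$ agree on $E'$
with elements $w_{\pm}\in R_{X}$, and $w_{+}w_{-}=\calB(\theta)^{2}$ on $E'$.
The open set
\[ G=\{x\in E'\cap\Omega'\mid\calB(\theta)(x)\neq0\} \]
is dense in $E'$ near $0$, and $w_{+}/\calB(\theta)$ is continuous and positive
on $G$ near $0$. Therefore, for every index $j$, the pair $\calA(jF)$ is
represented on $G$ near $0$ by a continuous map $f_{j}$ into $\RR^{2}$.

\emph{Step 2: limit values.}
Take a sequence of small disjoint closed balls, centred at points of $G$ and
tending to $0$, which meet $X$ only inside $G$. Let $P'$ be the interior, in
$X$, of their trace on $X$. This is a regular open set with
$\ol{P'}\subset G$. Since $X$ is connected, $\partial P'$ accumulates at $0$.
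Represent $P$ by a regular open set as well. By Lemma \ref{lemma5} it is apart
from $E^{c}$, so we may assume that $\ol P\subset E$.

Each point of the compact set $\partial P\cap E_{k}$ is a limit of points of
$E_{k}\setminus\ol P$. We can thus choose disjoint open subsets
$W_{k,0},\ldots,W_{k,\nu_{k}}$ of $E_{k}\setminus\ol P$, with dense union, each
of which has all of $\partial P\cap E_{k}$ in its closure. To do so, distribute
among them a sequence of small balls accumulating on $\partial P\cap E_{k}$,
and add the interior of the remainder to $W_{k,0}$.

Let $s\in Q_{Y}^{2}$ be equal to $iF$ on each $W_{k,i}$, and to $0$ on the
complementary region. For an index $j$ put $W(j)=\bigcup_{k}W_{k,j_{k}}$. Then
\begin{equation} \label{equation3}
\partial P\subset\ol{W(j)},\qquad \calA(s)=f_{j}\ \text{ on } W(j)'.
\end{equation}
Fix a representative $\sigma$ of $\calA(s)$, defined on a dense open set $D$.
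For $x\in\partial P'$ let $C(x)\subset[-\infty,\infty]^{2}$ be the closed set of
all limit values of $\sigma(z)$ as $z$ tends to $x$ in $D\setminus\ol{P'}$. We
prove two assertions.
\begin{enumerate}
\item[(a)] For each index $j$ we have $f_{j}(x)\in C(x)$ for all
$x\in\partial P'$ near $0$.
\item[(b)] If $x_{l}\in\partial P'$ tend to $0$ and $v_{l}\in C(x_{l})$, there is
an index $j$ such that $v_{l}=f_{j}(x_{l})$ for infinitely many $l$.
\end{enumerate}

The region $W(j)'$ is disjoint from $P'$. By \eqref{equation3}, assertion (a)
will thus follow if $\partial P'\subset\ol{W(j)'}$ near $0$. If this fails,
there is an open set $O'$ which is apart from $W(j)'$ and contains a sequence of
points of $\partial P'$ tending to $0$. Then $O'\cap P'$ and $O'\cap(P')^{c}$
touch. By Lemma \ref{lemma5}, so do $O\cap P$ and $O\cap P^{c}$, and hence
$\ol O\cap\partial P$ accumulates at $0$. By \eqref{equation3}, the regions $O$
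and $W(j)$ touch. This contradicts Lemma \ref{lemma5}.

In (b) we may assume that $|x_{l+1}|<|x_{l}|/4$. For each $l$ take a sequence in
$(D\setminus\ol{P'})\cap K(x_{l},|x_{l}|/4)$ which tends to $x_{l}$ and along
which $\sigma$ tends to $v_{l}$. Sufficiently small neighbourhoods of all these
points form an open set $V'$, disjoint from $P'$, such that
$\ol{V'}\cap\ol{P'}=\{x_{1},x_{2},\ldots\}$ and $\sigma(z)\ra v_{l}$ as
$z\ra x_{l}$ in $V'$. The region $V$ is disjoint from $P$ and touches it. For
infinitely many $k$ there is therefore a point in
$\ol V\cap\partial P\cap E_{k}$. The sets $W_{k,i}$ are finite in number and
their union is dense in $E_{k}\setminus\ol P$, so this point lies in the closure
of $V\cap W_{k,j_{k}}$ for some $j_{k}$. Put $j_{k}=0$ for the remaining $k$.
Now $V\cap W(j)$ touches $P$, and hence $V'\cap W(j)'$ touches $P'$. Its closure
must contain infinitely many $x_{l}$, and \eqref{equation3} gives
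$v_{l}=f_{j}(x_{l})$ for all large such $l$. This proves (b).

\emph{Step 3: induction.}
It follows from (b) that $C(x)$ is contained in $\RR^{2}$, and thus bounded, for
all $x\in\partial P'$ near $0$. Take $x_{l}\in\partial P'$ tending to $0$. By
(a), applied to the index $(\nu_{k})$, we have $\calA(\nu F)(x_{l})\in C(x_{l})$
for large $l$. Since $\calA(F)(x_{l})\neq0$, there are $t_{l}\in\{0,1,2,\ldots\}$
such that
\[ v_{l}:=\calA(\nu F)(x_{l})-t_{l}\,\calA(F)(x_{l})\in C(x_{l}),\qquad
   v_{l}-\calA(F)(x_{l})\notin C(x_{l}). \]
We have $v_{l}\neq0$, because $x_{l}\in\Omega'$. By (b), after passing to a
subsequence, $v_{l}=f_{j}(x_{l})$ for some index $j$.

Let $H$ be the union of the sets $E_{k}$ with $j_{k}=0$, and define an index $i$
by $i_{k}=\max(j_{k}-1,0)$. Then $f_{j}=0$ on $H'$, and $f_{i}=f_{j}-\calA(F)$ on
$E'\cap(H')^{c}$. As $f_{j}(x_{l})\neq0$, the point $x_{l}$ does not lie in
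$\ol{H'}$ for large $l$. Consequently
\[ v_{l}-\calA(F)(x_{l})=f_{i}(x_{l})\in C(x_{l}) \]
by (a). This contradicts the choice of $v_{l}$.
\end{proof}

We are now able to recover the ring structure.

\begin{lemma} \label{lemma7}
The germ $p$ is a positive unit of $R_{X}$. The map $\calT(q)=\calA(q)/p$ is an
isomorphism $Q_{Y}\ra Q_{X}$ of ordered rings, and
\[ \calT(R_{Y})=R_{X},\qquad \calT(e_{U})=e_{U'},\qquad
   \calT(\lfloor q\rfloor)=\lfloor\calT(q)\rfloor. \]
\end{lemma}

\begin{proof}
Suppose that $q\geq0$, but $\calA(q)<0$ on a non-zero region $E'$. By Lemma
\ref{lemma4} (iii), $q$ is positive on a dense open subset of $E$ near $0$.
Choose points $y_{k}\ra0$ in this subset, and for each $k$ a sequence of closed
balls, centred at points of $Y$, which converges to $y_{k}$. We take all these
balls disjoint, meeting $Y$ only inside $E$, and so small that $q$ has a
positive $C^{r}$-extension to each of them. Let $W$ be the trace on $Y$ of the
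open concentric half-balls in the even positions of the sequences, and define
$P$ in the same way from the odd positions. Then $W$ and $P$ touch.

If $\chi$ is a smooth function supported in one of the balls, then
$\|\chi\exp(-tq)\|_{i}\ra0$ as $t\ra\infty$, for each $i$. Summing such functions
over the even balls, we obtain $u\in R_{Y}$ and an integer $\nu\geq0$ such that
$u=\exp(-\nu q)$ on $W$ and $u=0$ on $P$. By Lemma \ref{lemma6},
\[ \calB(u)=\exp(-\nu^{*}\calA(q))\geq1\ \text{ on } W',\qquad
   \calB(u)=0\ \text{ on } P'. \]
Since $W'$ and $P'$ touch, this contradicts the continuity of $\calB(u)$. Thus
$\calA$ preserves the order, and by symmetry so does $\calA^{-1}$. In particular
$p>0$ in $Q_{X}$.

Hence $\calT$ is an additive order isomorphism with $\calT(1)=1$ and
$\calT(e_{U}q)=e_{U'}\calT(q)$. It therefore preserves strict inequalities too.
It maps integers to integers by Lemma \ref{lemma6}, so it commutes with the
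integer part. This in turn implies that every integer of $Q_{X}$ is the image of
an integer.

Let $q,w\in Q_{Y}$ with $w\geq0$, let $\nu\geq1$ be an integer, and put
$\mu=\lfloor\nu q\rfloor$. Apply $\calT$ to the inequalities
$0\leq\nu q-\mu\leq1$ and $0\leq\nu qw-\mu w\leq w$. Using Lemma \ref{lemma6}, we
obtain
\[ \nu^{*}\,|\calT(qw)-\calT(q)\calT(w)|\leq\calT(w). \]
Here $\nu^{*}$ is an arbitrary positive integer of $Q_{X}$, and these are cofinal
in $Q_{X}$. Hence $\calT(qw)=\calT(q)\calT(w)$. By additivity, $\calT$ is
multiplicative.

Finally, $\calT(R_{Y})=p^{-1}R_{X}$ is a ring which contains $p^{-1}$. So
$p^{-2}\in p^{-1}R_{X}$, which means that $p^{-1}\in R_{X}$. Therefore
$\calT(R_{Y})=R_{X}$.
\end{proof}

The inverse $\calT^{-1}$ has the same properties as $\calT$, so the next two
lemmas apply to it as well. The first of them is where local connectedness is
used.

\begin{lemma} \label{lemma8}
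\textup{(i)} If $\theta\in R_{Y}$ is positive at all points of $\dot Y$ near $0$,
then $\calT(\theta)$ is positive at all points of $\dot X$ near $0$.

\textup{(ii)} $\calT(c)=c$ for every $c\in\RR$.
\end{lemma}

\begin{proof}
(i) The function $\eta=\calT(\theta)$ is continuous, and positive on a dense set
near $0$. Suppose that it vanishes at points $x_{l}\in\dot X$ tending to $0$. On
each connected neighbourhood of $x_{l}$, the function $1/\eta$ takes all
sufficiently large values. Hence the open sets
\[ U'=\{1/\eta\in(0,1)+4\ZZ\},\qquad V'=\{1/\eta\in(2,3)+4\ZZ\} \]
touch. The element $\lfloor1/\eta\rfloor-4\lfloor1/(4\eta)\rfloor$ equals $0$ on
$U'$ and $2$ on $V'$. By Lemma \ref{lemma7}, it follows that
$1/\theta\in[0,1]+4\ZZ$ on $U$ and $1/\theta\in[2,3]+4\ZZ$ on $V$. Since
$1/\theta$ is continuous on $\dot Y$ near $0$, the regions $U$ and $V$ are apart.
This contradicts Lemma \ref{lemma5}.

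(ii) Put $f=\calT(c)$. Comparison with rational constants shows that $f(x)\ra c$
as $x\ra0$. We claim that $f$ is locally constant on $\dot X$ near $0$. If not,
there are connected open sets $E_{l}'$, lying in disjoint closed balls which
avoid $0$ and tend to $0$, on which $f$ is not constant. Choose
$\nu_{l},\mu_{l}\in\ZZ$ so that $\nu_{l}f-\mu_{l}$ takes both signs on $E_{l}'$,
and put $E'=\bigcup E_{l}'$. Let $\tilde\nu$ and $\tilde\mu$ be smooth functions
on $\RR^{m}\setminus\{0\}$ which equal $\nu_{l}$ and $\mu_{l}$ on $E_{l}'$.

By (W), each of $\tilde\nu$ and $\tilde\mu$ is a quotient of elements of $R_{X}$,
with the denominator positive on $\dot X$. By (i), the elements
$\nu=\calT^{-1}(\tilde\nu)$ and $\mu=\calT^{-1}(\tilde\mu)$ are thus continuous on
$\dot Y$ near $0$. They agree with integers on $E$, so they are locally constant
on $\ol E$ near $0$. The same is then true of $\nu c-\mu$. It follows that the
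regions
\[ U=E\cap\{\nu c-\mu>0\},\qquad V=E\cap U^{c} \]
are apart. Their images are $U'=E'\cap\{\tilde\nu f-\tilde\mu>0\}$ and
$V'=E'\cap(U')^{c}$. Both meet each of the connected sets $E_{l}'$, and their
union is dense in it, so they touch. This contradicts Lemma \ref{lemma5} and
proves the claim.

With the value $c$ at the origin, $f$ is a continuous function with countable
range on a connected neighbourhood of $0$ in $X$. Hence $f=c$.
\end{proof}

Since the constants are fixed, we can use their digits as parameters. We need
Matiyasevich's theorem that exponentiation is Diophantine (see \cite{Davis}):
there is a polynomial $\Pi$ with coefficients in $\ZZ$ such that, for
$a,b\in\NN_{0}=\NN\cup\{0\}$, we have $b=4^{a}$ if and only if $\Pi(a,b,z)=0$ for
some tuple $z$ of elements of $\NN_{0}$.

\begin{lemma} \label{lemma9}
Let $S\subset\ZZ^{d}$ be any set. If a $d$-tuple of integers of $Q_{Y}$ takes its
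values in $S$, then so does its image under $\calT$.
\end{lemma}

\begin{proof}
The maps $a\mapsto2a^{2}+a$ and $(a,b)\mapsto(a+b)^{2}+a$ are injections
$\ZZ\ra\NN_{0}$ and $\NN_{0}^{2}\ra\NN_{0}$. Composing them, we get an injection
$\ZZ^{d}\ra\NN_{0}$ given by a polynomial with coefficients in $\ZZ$, and it
commutes with $\calT$. We may therefore assume that $d=1$ and $S\subset\NN_{0}$.

Let $\nu$ be an integer with values in $S$. For every $a\in\NN_{0}$ choose a tuple
$z(a)$ in $\NN_{0}$ with $\Pi(a,4^{a},z(a))=0$. Then $4^{\nu}$ and the components
of $z(\nu)$ are non-negative integers of $Q_{Y}$. Applying $\calT$ to the equation
$\Pi(\nu,4^{\nu},z(\nu))=0$, we find that $\calT(4^{\nu})=4^{\calT(\nu)}$.

Put $c=\sum_{a\in S}4^{-a-1}$. A number $a\in\NN_{0}$ belongs to $S$ if and only if
\[ \lfloor4^{a+1}c\rfloor-4\lfloor4^{a}c\rfloor=1. \]
This equation holds in $Q_{Y}$ for $a=\nu$. By Lemmas \ref{lemma7} and
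\ref{lemma8}, it holds in $Q_{X}$ for $a=\calT(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $y=(y_{1},\ldots,y_{n})$ be the coordinate functions on $Y$, and put
$\phi=\calT(y)\in R_{X}^{n}$. The germ $|\phi|^{2}=\calT(|y|^{2})$ has no zeros in
$\dot X$ by Lemma \ref{lemma8} (i), and it tends to $0$ at the origin because
$\calT$ preserves the order.

Take $g\in R_{Y}$, represented on the intersection of $\dot Y$ with a closed ball
around $0$, and let $\Gamma$ be the closure of its graph in $\RR^{n+1}$. Measuring
distances in $\RR^{n+1}$ in the maximum norm, put
\[ S=\{(a,b)\in\NN\times\ZZ^{n+1}\mid\dist(b/a,\Gamma)\leq1/a\}. \]
For any integer $\nu\geq1$ of $Q_{Y}$, the tuple
$(\nu,\lfloor\nu y\rfloor,\lfloor\nu g\rfloor)$ takes its values in $S$. By Lemma
\ref{lemma9}, so does
$(\nu^{*},\lfloor\nu^{*}\phi\rfloor,\lfloor\nu^{*}\calT(g)\rfloor)$. Hence
\[ \dist\big((\phi,\calT(g)),\Gamma\big)\leq2/\nu^{*} \]
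on a dense set near $0$. The left-hand side is continuous on $\dot X$. If it were
positive at a sequence of points tending to $0$, we could violate the inequality
by choosing $\nu^{*}$ large on small neighbourhoods of these points. So it
vanishes near $0$. Since $\phi$ has no zeros in $\dot X$, this means that $\phi$
maps $\dot X$ into $\dot Y$ near $0$, and that
\[ \calT(g)=g\circ\phi,\qquad g\in R_{Y}. \]
In the same way $\calT^{-1}(f)=f\circ\psi$ for some $\psi\in R_{Y}^{m}$. Applied to
the coordinate functions, these formulas show that $\phi$ and $\psi$, extended by
$0$ at the origin, are mutually inverse germs of homeomorphisms.

Passing to fractions, we have $\calT(q)=q\circ\phi$ for all $q\in Q_{Y}$. In
particular $U'=\phi^{-1}(U)$, and for $q>0$ we get
\[ \calB(q)=\exp\big(p\,\calT(\ln q)\big)=(q\circ\phi)^{p}. \]
Given $g\in R_{Y}$, apply Lemma \ref{lemma4} (i) and (ii) on the regions $\{g>0\}$,
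$\{g<0\}$ and the interior of $\{g=0\}$. This gives
\begin{equation} \label{equation4}
\calB(g)=\sign(g\circ\phi)\,|g\circ\phi|^{p}
\end{equation}
on a dense set near $0$, and by continuity everywhere near $0$. Formula
\eqref{equation4} determines $p$, by taking $g=2$, and then $\phi$, by taking the
coordinate functions. If $\calB$ is additive, then $\calB(2)=2$ and so $p=1$.

Finally, let $r\geq1$, and suppose that $p(x_{k})<1$ for a sequence of distinct
points $x_{k}\in\dot X$ tending to $0$. The point $x_{k}$ is not isolated, and
$\psi$ is Lipschitz near $\phi(x_{k})$. Hence there are $\delta_{k}>0$ and an
affine function $\lambda_{k}$ on $\RR^{n}$, vanishing at $\phi(x_{k})$, such that
$|\lambda_{k}(\phi(x))|\geq\delta_{k}|x-x_{k}|$ along some sequence of points
$x\neq x_{k}$ tending to $x_{k}$. Choose $g\in R_{Y}$ which equals
$\epsilon_{k}\lambda_{k}$ near $\phi(x_{k})$, with small $\epsilon_{k}>0$. For large
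$k$, formula \eqref{equation4} gives $\calB(g)(x_{k})=0$ and
\[ |\calB(g)(x)|\geq(\epsilon_{k}\delta_{k}|x-x_{k}|)^{p(x)} \]
along this sequence. Thus $\calB(g)$ is not Lipschitz near $x_{k}$, which is
impossible. We conclude that $p\geq1$. The exponent belonging to $\calB^{-1}$ is
$1/(p\circ\psi)$, so also $p\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary2}]
We use a device of Mather \cite{Mather}. Extend $\phi$ and $\phi^{-1}$ to
$C^{r}$-germs $\Phi$ and $\Psi$ of $(\RR^{n},0)$, with derivatives $a$ and $b$ at
$0$. Let $c$ be a linear map whose image is a complement of the image of $a$, and
which maps $\ker a$ isomorphically onto this complement. If
$(a+c(1-ba))v=0$, then both summands vanish, so $av=0$ and $cv=0$, and hence
$v=0$. Therefore $\Phi+c\circ(\mathrm{id}-\Psi\circ\Phi)$ is a germ of
$C^{r}$-diffeomorphism. It agrees with $\phi$ on $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary3}]
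Embed $M$ as a closed $C^{r}$-submanifold of some $\RR^{m}$ which avoids the origin.
Apply the inversion $x\mapsto x/|x|^{2}$ and add the origin. The resulting compact
set $X$ is the one-point compactification of $M$, and
$C^{r}(M)/C^{r}_{c}(M)=\dot\calE^{r}(X)$.

Since $M$ is connected, the union of a compact set $L\subset M$ with the relatively
compact components of $M\setminus L$ is compact. The remaining components, together
with the origin, thus form a connected neighbourhood of $0$ in $X$. Hence $X$ is
locally connected. We treat $N$ in the same way and apply Theorem \ref{theorem1}.
\end{proof}

\end{document}
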